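\documentclass[10pt]{article}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage{amsthm}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}[lemma]{Claim}
\newtheorem{definition}[lemma]{Definition}

\begin{document}

\title{\vspace{-0.5in} A short proof of the hypergraph analog\\
of Dirac's Theorem for long cycles in 2-connected graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace{-0.3in}

\begin{abstract}
By a theorem of Dirac, a $2$-connected graph on $n$ vertices with all degrees at least $k$ has circumference at least $\min\{2k,n\}$. Kostochka, Luo and McCourt extended this to Berge cycles: when $n\geq k\geq r+2\geq 5$, the same conclusion holds for $2$-connected $r$-uniform hypergraphs on $n$ vertices with all degrees greater than $\binom{k-1}{r-1}$. We give a short proof of their theorem in its whole range. The proof looks only at the two ends of a longest path, needs no separate treatment of the hamiltonian case, and uses no earlier results other than the theorems of Hall and Menger.
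\end{abstract}

\section{Introduction and Results}

\subsection{Terminology and known results for graphs}

A {\em hypergraph} $H$ consists of a finite set $V(H)$ of {\em vertices} and a family $E(H)$ of subsets of $V(H)$, called {\em edges}. If all edges have size $r$, then $H$ is an {\em $r$-graph}. We write $d_H(v)$ for the number of edges that contain $v$, and $\delta(H)$ for the least of these numbers. A pair $\{u,v\}$ is often shortened to $uv$.

Our starting point is the following result from 1952.

\begin{thm}[Dirac~\cite{D}]\label{dirac}
For $n\geq k\geq 2$, every $2$-connected graph $G$ on $n$ vertices with $\delta(G)\geq k$ contains a cycle of length at least $\min\{2k,n\}$.
\end{thm}

Dirac's argument, shortened in~\cite{KLM2}, studies a {\em lollipop}, that is, a longest cycle with a path attached to it. A second classical approach, developed by P\'osa~\cite{P63}, Bondy~\cite{B} and Kopylov~\cite{K}, builds the cycle from a longest path and the neighbors of both of its ends. We follow the second approach.

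\subsection{Terminology and known results for uniform hypergraphs}

\begin{definition}
A {\bf Berge path} of length $m$ is a sequence $P=v_0,e_1,v_1,\ldots,e_m,v_m$ of distinct vertices and distinct edges in which $v_{i-1},v_i\in e_i$ for each $i$. We put $V(P)=\{v_0,\ldots,v_m\}$. A {\bf Berge cycle} of length $m\geq 2$ is defined in the same way, except that $v_m=v_0$.
\end{definition}

\begin{definition}
The {\bf incidence graph} $I_H$ has vertex set $V(H)\cup E(H)$, with $v\in V(H)$ adjacent to $e\in E(H)$ when $v\in e$. We call $H$ {\bf $2$-connected} when the graph $I_H$ is $2$-connected.
\end{definition}

Thus Berge cycles of length $m$ in $H$ are the same as cycles of length $2m$ in $I_H$.

Degree conditions for long Berge cycles go back to Bermond, Germa, Heydemann and Sotteau~\cite{BGHS}. Kostochka, Luo and McCourt~\cite{KLM} found the exact minimum degree that forces a hamiltonian Berge cycle in an $r$-graph. Their result has a P\'osa-type version due to Salia~\cite{S}, a stability version due to Wang, Gerbner and Zhao~\cite{WGZ}, and a transversal version due to Chen, Jin and Wei~\cite{CJW}. For $2$-connected $r$-graphs, Kostochka, Luo and McCourt proved the following.

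\begin{thm}[Kostochka, Luo and McCourt~\cite{KLM4}]\label{mainthm}
Suppose $n\geq k\geq r+2\geq 5$. Every $2$-connected $r$-graph $H$ on $n$ vertices with
\begin{equation}\label{main}
\delta(H)\geq \binom{k-1}{r-1}+1
\end{equation}
has a Berge cycle of length at least $\min\{2k,n\}$.
\end{thm}

They also showed that~\eqref{main} cannot be weakened. For example, let $n\geq 2k$ and take all $r$-sets with at most one vertex outside a fixed $(k-1)$-set. The minimum degree is $\binom{k-1}{r-1}$, and no Berge cycle is longer than $2k-2$. The range $k\leq r+1$ behaves differently and is the subject of~\cite{KLM5}.

\subsection{Our results}

We give a short, self-contained proof of Theorem~\ref{mainthm}. The only earlier proof known to us is the one in~\cite{KLM4}. It ranks lollipops of two kinds by five rules, excludes the possible best lollipops in five sections of case analysis, and relies on the main result of~\cite{KLM} when $k\geq n/2$.

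The main idea here is to give up uniformity. We add $2$-element edges to a counterexample for as long as no long cycle appears, and then take a longest path with the fewest original edges. The pairs that could not be added are tightly restricted by Hall's Theorem. This lets us show that each end of the path reaches at least $k$ positions on the path, just as in a graph of minimum degree $k$. The graph argument then applies unless some edge of the path contains both ends. For a suitably chosen path, one rotation removes this obstacle.

\medskip
{\bf Remark.} Several tools below are borrowed. Lemma~\ref{cycle} adapts the graph argument of~\cite{P63,B,K}, and Lemma~\ref{menger} is a known refinement of Menger's Theorem (see Perfect~\cite{Pe} and~\cite[Section~3.3]{Di}). The proof of Lemma~\ref{average} starts from P\'osa's rotation argument~\cite{P76}. Rotations of Berge paths in edge-maximal counterexamples appear in~\cite{S,WGZ}, and our addition of pairs is in the spirit of the Bondy--Chv\'atal closure~\cite{BC}. F\"uredi, Kostochka and Luo~\cite{FKL} chose longest Berge paths whose edges are as small as possible. They also used matchings between edges and pairs, as do Chen, Jin and Wei~\cite{CJW}.

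\subsection{Outline of the paper}

In Section~\ref{setup} we enlarge a counterexample, define {\em best paths}, and attach sets of positions $S$ and $T$ to the two ends of a best path. Section~\ref{few} shows that $|S\cup T|\leq 2k-1$, and Section~\ref{many} shows that $|S|,|T|\geq k$. In Section~\ref{finish} we find a best path with $S\cap T=\emptyset$, which is a contradiction.

\section{Setup and simple properties of best paths}\label{setup}

\subsection{Notation and setup}

Paths and cycles in hypergraphs are Berge paths and Berge cycles from now on. Call a cycle {\em long} if its length is at least $\min\{2k,n\}$, and suppose that $H$ satisfies the hypotheses of Theorem~\ref{mainthm} but has no long cycle.

Let $G$ be an inclusion-maximal set of pairs of vertices such that the hypergraph $F$ on $V(H)$ with edge set $E(H)\cup G$ has no long cycle. The edges of $H$ are the {\em large} edges of $F$, and the pairs in $G$ are its {\em small} edges. Since $I_F$ arises from $I_H$ by adding vertices of degree $2$, the hypergraph $F$ is $2$-connected.

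A path in $F$ is {\em best} if it is a longest path and, subject to this, has the fewest large edges. Let
\[P=v_0,e_1,v_1,\ldots,e_m,v_m\]
be any best path, and put $x=v_0$ and $y=v_m$. As $\delta(H)\geq 2$, we have $m\geq 2$. An edge of $F$ is {\em free} if it is not one of $e_1,\ldots,e_m$. For $1\leq i\leq m$,
\begin{enumerate}
\item[---] an {\em $x$-chord at $i$} is an edge that contains $\{x,v_i\}$ and is either free or equal to $e_i$;
\item[---] a {\em $y$-chord at $i$} is an edge that contains $\{v_{i-1},y\}$ and is either free or equal to $e_i$.
\end{enumerate}
Let $S$ be the set of all $i$ at which there is an $x$-chord. Then $S=A\cup N$, where
\[A=\{i: e_i \mbox{ is large and } x\in e_i\},\qquad N=\{i: \mbox{some $x$-chord at $i$ is free or small}\}.\]
Define $T=B\cup M$ in the same way for $y$. The reverse of a best path is best, so each statement about $x,S,A,N$ has a counterpart for $y,T,B,M$.

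Chords are used in two ways. First, if $f$ is an $x$-chord at $i$, then the {\em rotation with $f$ at $i$} turns $P$ into the path
\[v_{i-1},e_{i-1},\ldots,e_1,v_0,f,v_i,e_{i+1},\ldots,e_m,v_m.\]
It has the same vertices as $P$, and the same edges except that $f$ replaces $e_i$. Second, if also $g\neq f$ is a $y$-chord at some $j\leq i$, then
\begin{equation}\label{cross}
v_0,e_1,\ldots,e_{j-1},v_{j-1},g,v_m,e_m,\ldots,e_{i+1},v_i,f,v_0
\end{equation}
is a cycle of length $m+1-(i-j)$.

\subsection{Simple properties of best paths}

\begin{claim}\label{basic} Every best path $P$ has the following properties.
\begin{enumerate}
\item[(a)] A free edge that contains $x$ or $y$ is a subset of $V(P)$.
\item[(b)] No cycle in $F$ has vertex set $V(P)$. In particular, no free edge contains both $x$ and $y$.
\item[(c)] $S\cap T=A\cap B$ and $N\cap T=M\cap S=\emptyset$.
\item[(d)] If $i\in A$, then $xv_i\notin G$.
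\end{enumerate}
\end{claim}

\begin{proof}
Part (a) holds because $P$ cannot be extended.

Suppose a cycle $C$ has vertex set $V(P)$. Since $C$ is not long, $V(P)\neq V(H)$, so some edge $e$ meets $V(P)$ and contains a vertex $w\notin V(P)$. Whether or not $e$ is an edge of $C$, we can start with $w,e$ and continue around $C$ through all of $V(P)$. This path is longer than $P$, which proves (b).

Let $i\in S\cap T$, and take any $x$-chord $f$ and any $y$-chord $g$ at $i$. By (b) and~\eqref{cross}, $f=g$. This edge contains $x$ and $y$, so it is not free. Hence it is $e_i$, and it is large because $m\geq 2$. So $i\in A\cap B$ and $i\notin N\cup M$, which proves (c).

If (d) fails for $i$, then the rotation with $xv_i$ at $i$ replaces the large edge $e_i$ by a small one. This is impossible in a best path.
\end{proof}

\begin{lemma}\label{average}
Some best path satisfies $|A|\leq 2r-3$ and $|B|\leq 2r-3$.
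\end{lemma}

\begin{proof}
Start from a best path $P$ and repeatedly apply rotations in which the chord is an edge of the current path. All paths obtained have the same edges as $P$, so they are best, and they all end at $y$. Let $R$ be the set of their first vertices, including $x$.

Suppose $e_j$ contains a vertex of $R$. Then some sequence of these rotations uses $e_j$ as a chord. Until its first use, $e_j$ stays between $v_{j-1}$ and $v_j$, and the first use makes one of these two the first vertex. So $v_{j-1}\in R$ or $v_j\in R$. If only one of them is in $R$, then $|e_j\cap R|\leq r-1$; in any case $|e_j\cap R|\leq r\leq 2(r-1)$. Therefore
\[\sum_{j=1}^m|e_j\cap R|\leq (r-1)\sum_{j=1}^m|\{v_{j-1},v_j\}\cap R|\leq (r-1)(2|R|-1),\]
where the last step uses that $v_0\in R$ is counted only once. Thus some vertex of $R$ lies in at most $2r-3$ edges of $P$. Take a path that starts at this vertex, and repeat the argument at its other end.
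\end{proof}

\section{The two ends together have few chords}\label{few}

For sets $X,Y$ of vertices in a graph, an {\em $X,Y$-path} is a path whose only vertex in $X$ is its first vertex and whose only vertex in $Y$ is its last vertex. It may consist of a single vertex. By Menger's Theorem, a $2$-connected graph has two disjoint $X,Y$-paths whenever $|X|,|Y|\geq 2$.

\begin{lemma}\label{menger}
In a $2$-connected graph, let $|X|,|Y|\geq 2$ and let $Q$ be an $X,Y$-path from $\alpha$ to $\beta$. Then there are two disjoint $X,Y$-paths such that one of them starts at $\alpha$ and one of them (possibly the same one) ends at $\beta$.
\end{lemma}

\begin{proof}
Take disjoint $X,Y$-paths $Q_1$ and $Q_2$. If $Q$ meets neither, use $Q$ and $Q_2$. Otherwise let $z$ be the first vertex of $Q$ in $Q_1\cup Q_2$, say in $Q_1$, and replace the part of $Q_1$ up to $z$ by the part of $Q$ up to $z$. Now $Q_1$ starts at $\alpha$. The same operation from the other end of $Q$ makes one of the paths end at $\beta$, and it does not change their first vertices.
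\end{proof}

\begin{lemma}\label{cycle}
Every best path satisfies $|S\cup T|\leq 2k-1$.
\end{lemma}

\begin{proof}
It suffices to find a cycle in $F$ of length at least $|S\cup T|$.

\medskip
{\bf Case 1:} There are $j\in T$ and $i\in S$ with $j<i$. Choose them with $i-j$ minimum, so that no member of $S\cup T$ lies strictly between $j$ and $i$. An $x$-chord at $i$ differs from a $y$-chord at $j$ by Claim~\ref{basic}(b). So~\eqref{cross} is a cycle of length $m-(i-j-1)\geq|S\cup T|$.

\medskip
{\bf Case 2:} $\max S\leq\min T$. View $P$ as a path in the graph $I_F$, with its {\em elements} $v_0,e_1,v_1,\ldots,v_m$ in this order. Call an element an {\em $x$-anchor} if it is an edge containing $x$, or a vertex other than $x$ that shares a free edge with $x$. Define {\em $y$-anchors} likewise. Thus $i\in S$ exactly when $e_i$ or $v_i$ is an $x$-anchor, and $i\in T$ exactly when $v_{i-1}$ or $e_i$ is a $y$-anchor.

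Let $\alpha$ be the last $x$-anchor and $\beta$ the first $y$-anchor. Then $\alpha$ does not come after $\beta$. This is clear if $\max S<\min T$, and if both are equal to $i$, then $\alpha=\beta=e_i$ by Claim~\ref{basic}(c). Let $X$ consist of the elements from $x$ to $\alpha$, and $Y$ of those from $\beta$ to $y$. Note that $x,e_1\in X$ and $e_m,y\in Y$. Apply Lemma~\ref{menger} in $I_F$ to the part of $P$ from $\alpha$ to $\beta$. We get disjoint $X,Y$-paths $Q_1,Q_2$ that start at $\alpha$ and some $w\in X-\alpha$, and end at $\beta$ and some $w'\in Y-\beta$, in either order.

Let $\gamma$ be the first $x$-anchor after $w$. Form a path $P_X$ in $I_F$ by going from $w$ back along $P$ to $x$, then to $\gamma$, and then forward along $P$ to $\alpha$. The step from $x$ to $\gamma$ is direct if $\gamma$ is an edge, and passes through a free edge $f$ if $\gamma$ is a vertex. Symmetrically, form a path $P_Y$ from $w'$ to $\beta$, which may pass through a free edge $g$ containing $y$.

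By Claim~\ref{basic}(a), all neighbors of $f$ in $I_F$ are in $X$, while an $X,Y$-path has only one vertex in $X$. So $f$ is on neither $Q_1$ nor $Q_2$, and the same holds for $g$. Also $f\neq g$ by Claim~\ref{basic}(b). Hence $C=P_X\cup Q_1\cup Q_2\cup P_Y$ is a cycle in $I_F$. (If $\alpha=\beta$, then one of $Q_1,Q_2$ is just this element.)

Let $i\in S$. Then $e_i\in X$. If $P_X$ misses $e_i$, then $e_i$ lies strictly between $w$ and $\gamma$ and so is not an $x$-anchor. In that case $v_i$ is an $x$-anchor, so $\gamma=v_i$ and $P_X$ uses $f$. Thus $P_X$ contains all $e_i$ with $i\in S$, except that one of them may be replaced by $f$. The same is true of $P_Y$, $T$ and $g$. So $C$ passes through at least $|S\cup T|$ edges of $F$, as required.
\end{proof}

\section{Each end has many chords}\label{many}

We first use the maximality of $G$. We need Hall's Theorem in the following form: if finitely many finite sets have no system of distinct representatives, then for some $p$, the union of some $p$ of them has fewer than $p$ elements.

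\begin{lemma}\label{nonedge}
Let $v\neq x$ be a vertex with $xv\notin G$.
\begin{enumerate}
\item[(a)] If $r=3$, then at most two large edges contain $xv$.
\item[(b)] Let $W$ be a set of $k-1$ vertices with $v\in W$ and $x\notin W$, and let $\mathcal L$ be the family of large edges $e$ with $x\in e\subseteq W\cup\{x\}$. Then $|\mathcal L|\leq\binom{k-2}{r-1}+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Adding $xv$ to $F$ creates a long cycle. So $F$ has a path $Q=u_0,g_1,u_1,\ldots,g_s,u_s$ with $u_0=x$, $u_s=v$ and $s+1\geq\min\{2k,n\}$. Every edge containing $xv$ is an edge of $Q$, since otherwise it would close $Q$ to a long cycle. If $r=3$, then only $g_1$ and $g_s$ can contain $xv$. This proves (a).

For (b), consider the pair $xv$ and all pairs $u_{j-1}u_j$ with $g_j\in\mathcal L$. These pairs cannot be assigned distinct members of $\mathcal L$ containing them, for with the remaining edges of $Q$ this would give a long cycle. By Hall's Theorem, there is a set $\Pi$ of these pairs such that at most $|\Pi|-1$ members of $\mathcal L$ contain a pair from $\Pi$. We have $xv\in\Pi$, because the other pairs are represented by the distinct edges $g_j$. Hence each of the remaining members of $\mathcal L$ avoids $v$, and so belongs to the family
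\[\mathcal K=\{\{x\}\cup Z:\ Z\subseteq W-v,\ |Z|=r-1\}.\]

We claim that at least $|\Pi|-2$ members of $\mathcal K$ contain a pair from $\Pi$. List the $k-2$ vertices of $W-v$, starting with those on $Q$ in their order along $Q$, and read the list cyclically. All but at most two pairs in $\Pi$ have the form $u_{j-1}u_j$ with $j<s$. For such a pair, $u_j\in W-v$, and $u_{j-1}$ is either $x$ or the vertex just before $u_j$ in the list. So the pair lies in $\{x\}\cup Z_j$, where $Z_j$ consists of the $r-1\geq 2$ cyclically consecutive vertices ending with $u_j$. The sets $Z_j$ are distinct since $r-1<k-2$, and the claim follows. Therefore
\[|\mathcal L|\leq(|\Pi|-1)+|\mathcal K|-(|\Pi|-2)=\binom{k-2}{r-1}+1.\qedhere\]
\end{proof}

\begin{lemma}\label{ends} Every best path has the following properties.
\begin{enumerate}
\item[(a)] $|S|\geq k$.
\item[(b)] If $|A|\leq 2r-3$, then $|N|\geq k-1$.
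\item[(c)] If $|A|\leq 2r-3$, $|N|=k-1$ and $|S|=k$, then $|A|=1$ and $xv_i\in G$ for all $i\in N$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Claim~\ref{basic}(a), each free edge containing $x$ lies in $\{x\}\cup\{v_i:i\in N\}$. So if $|N|\leq k-2$, then~\eqref{main} gives
\[|A|>\binom{k-1}{r-1}-\binom{k-2}{r-1}=\binom{k-2}{r-2}\geq\binom r2\geq 2r-3.\]
This proves (b).

In (c), and in any counterexample to (a), we have $|N|\leq k-1$. Let $W\subseteq V(H)-x$ be any set of $k-1$ vertices that contains $\{v_i:i\in N\}$. Call an $(r-1)$-subset $Z$ of $W$ a {\em hole} if $\{x\}\cup Z$ is not a free edge, and let $h$ be the number of holes. Then $d_H(x)=|A|+\binom{k-1}{r-1}-h$, so by~\eqref{main},
\begin{equation}\label{holes}
|A|\geq h+1.
\end{equation}
Let $t$ be the number of $i\in A$ with $v_i\in W$. We claim that
\begin{equation}\label{key}
\mbox{\em $|A|\geq t+1$, and if $|A|=t+1\leq 2r-3$, then $t=0$.}
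\end{equation}
For $t=0$ this follows from~\eqref{holes}, so let $t\geq 1$. By Claim~\ref{basic}(d), Lemma~\ref{nonedge} applies to each of the $t$ vertices $v_i$.

If $r\geq 4$, then Lemma~\ref{nonedge}(b) gives $h\geq\binom{k-1}{r-1}-\binom{k-2}{r-1}-1$. By~\eqref{holes} and $k-2\geq r\geq 4$,
\[|A|\geq\binom{k-2}{r-2}\geq\binom{k-2}{2}\geq 2k-6\geq\max\{k,2r-2\}.\]
Since $t\leq k-1$, this yields~\eqref{key}.

If $r=3$, then by Lemma~\ref{nonedge}(a) each of the $t$ pairs $xv_i$ lies in at most one large edge besides $e_i$. So $v_i$ lies in at least $k-3\geq 2$ holes. The holes thus form a graph with at least $t$ vertices of degree at least $2$. Hence $h\geq t$, and $h\geq t+1$ when $t\in\{1,2\}$. With~\eqref{holes}, this again yields~\eqref{key}.

Now if $|S|\leq k-1$, then we may choose $W\supseteq\{v_i:i\in S\}$. This gives $t=|A|$, contrary to~\eqref{key}, and proves (a). In (c) we have $W=\{v_i:i\in N\}$ and $|A|-t=|S|-|N|=1$. So $|A|=1$ by~\eqref{key}, and $h=0$ by~\eqref{holes}. Thus $W\cup\{x\}$ contains $\binom{k-1}{r-1}>\binom{k-2}{r-1}+1$ large edges through $x$. By Lemma~\ref{nonedge}(b), $xv\in G$ for every $v\in W$.
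\end{proof}

\section{Finishing proof of Theorem~\ref{mainthm}}\label{finish}

By Lemmas~\ref{cycle} and~\ref{ends}(a), every best path has $|S|,|T|\geq k$ and $|S\cup T|\leq 2k-1$, and so $S\cap T\neq\emptyset$. By Claim~\ref{basic}(c), this means that
\begin{equation}\label{both}
\mbox{\em every best path has a large edge that contains both of its ends.}
\end{equation}

Let $P$ be a best path with $|A|,|B|\leq 2r-3$, as given by Lemma~\ref{average}. By Claim~\ref{basic}(c) and Lemma~\ref{ends}(a,b),
\[2k-1\geq|S\cup T|\geq|N|+|T|\geq(k-1)+k.\]
Hence $|N|=k-1$ and $|T|=k$. Symmetrically, $|M|=k-1$ and $|S|=k$. So Lemma~\ref{ends}(c) applies at both ends. In particular, exactly one large edge $e$ of $P$ contains $y$, and $xv_i\in G$ for all $i\in N$.

Since $|N|=k-1>r$, there is $i\in N$ with $v_{i-1}\notin e$. Rotate $P$ with the small edge $xv_i$ at $i$. No large edge is added, so the result is a best path, and its ends are $v_{i-1}$ and $y$. The only large edge of this path that can contain $y$ is $e$, and $e$ does not contain $v_{i-1}$. This contradicts~\eqref{both} and proves Theorem~\ref{mainthm}. \qed

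\end{document}
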